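\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\score}{\operatorname{score}}
\newcounter{algorithm}

\title{Remote Matching: Approximation Below Factor Four and Tight Hardness at Intermediate Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Remote Matching Below Factor Four}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Exact-$k$ remote matching asks for $k$ points of an $n$-point metric
space whose cheapest perfect matching is as expensive as possible.
Ahadi, Alimi, Alipour, and Tayefeh obtained factor $4$ for every even
$k$, and factor $7/2$ for $k\le6n/7$. We lower both constants. With
$p:=k/n$, a deterministic polynomial-time algorithm achieves the factor
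\[
\rho^*(p)=
\begin{cases}
22/7, & 0<p\le7/22,\\
1/p, & 7/22\le p\le2/3,\\
1/[2(1-p)], & 2/3\le p\le45/52,\\
26/7, & 45/52\le p<1.
\end{cases}
\]
The two outer branches are new. They give a factor below $3.72$ for
every $k$ and below $3.15$ for $k\le5n/6$.

We also derive a lower bound at each fixed density from the factor-two
Vertex Cover gap. It shows that the two middle branches are optimal for
$1/2\le p\le3/4$. The algorithms rest on a sharper farthest-first upper
bound, a splicing operation on laminar trees, and an alternating-path
inequality for three matchings.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Consider a rational metric $d$ on a set $V$ of $n$ points. For an even
set $T\subseteq V$, write $\mu(T)$ for the least cost of a perfect
matching on $T$. By the triangle inequality, this is also the least cost
of a $T$-join. Given an even $k\le n$, the \emph{exact-$k$ remote
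matching problem} is to find a set attaining
\[
 \OPT_k:=\max\{\mu(T):T\subseteq V,\ |T|=k\}.
\]
An algorithm has factor $\rho$ if it always returns a $k$-set of value at
least $\OPT_k/\rho$. We call $p:=k/n$ the \emph{density} and put
$\sigma(p):=\min\{p,2(1-p)\}$.

Remote matching is one of the dispersion problems studied by Chandra and
Halld\'orsson~\cite{CH01}, who approximated it within $O(\log k)$. No
factor below $2$ is possible unless $P=NP$~\cite{HIKT99}. Iwata and
Ravi~\cite{IR13} used laminar cut packings to obtain factor $3/2$ when
$|T|$ is free. For prescribed $k$, the first constant factor is due to
Mahabadi and Narayanan~\cite{MN23}; their algorithm is randomized and
assumes $k\le n/3$. Alipour~\cite{Alipour26} bounded $\OPT_k$ in terms of
the values of farthest-first prefixes.

The best previous guarantees are those of Ahadi, Alimi, Alipour, and
Tayefeh~\cite{AAAT26}. Their deterministic algorithms have factor
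$1/\sigma(p)$ and factor $4$ at every density, and factor $7/2$ for
$p\le2/3$. They also proved that the Iwata--Ravi factor is optimal under
the Unique Games Conjecture (UGC).

We replace $7/2$ by $22/7$ and $4$ by $26/7$. Together with the factor
$1/\sigma(p)$ of~\cite{AAAT26}, this gives
\begin{equation}
\rho^*(p)=
\begin{cases}
22/7, & 0<p\le2/3\text{ and }\sigma(p)\le7/22,\\
26/7, & 2/3<p<1\text{ and }\sigma(p)\le7/26,\\
1/\sigma(p), & \text{otherwise},
\end{cases}
\label{eq:rho}
\end{equation}
which is the function displayed in the abstract. The improvement is
strict for $p<7/22$ and for $p>45/52$. In the other direction, we prove
hardness below $\min\{2,1/\sigma(p)\}$ at each fixed density, and this
determines the approximation threshold for $1/2\le p\le3/4$. Outside that
interval a gap remains between $2$ and $\rho^*(p)$.
Table~\ref{tab:summary} compares the bounds.

\begin{table}[t]
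\centering
\caption{Factors for exact-$k$ remote matching. The last column uses the
Independent Set gap \eqref{eq:gap}.}
\label{tab:summary}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{llll}
\hline
Density & Previous~\cite{AAAT26} & This paper & Hardness at fixed $p$\\
\hline
$0<p\le2/7$ & $7/2$ & $22/7$ & $2-\varepsilon$\\
$1/2\le p\le3/4$ & $1/\sigma(p)$ & unchanged & $1/\sigma(p)-\varepsilon$\\
$7/8\le p<1$ & $4$ & $26/7$ & $2-\varepsilon$\\
\hline
\end{tabular}
\end{table}

We use the cut packings and the exact-cardinality rounding
of~\cite{AAAT26}, and add three ingredients. First, the analysis
in~\cite{AAAT26} charges every optimal point the full covering radius of
a farthest-first prefix. We charge the optimal points distinct later
insertion distances instead. Hence either the cut packing is already
good, or many more well-separated points are available. Second, for small
$p$, we use these extra points in some parts of a laminar tree while
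keeping the odd cuts in the other parts. Third, for large $p$, we show
that the cheapest matching with $k/2$ edges bounds the loss in one
rounding and guarantees a gain in another.

Section~\ref{sec:hardness} contains the lower bound.
Section~\ref{sec:tools} states the tools, Section~\ref{sec:algorithms}
gives the algorithms, and Section~\ref{sec:proofs} proves the three
structural lemmas. Appendix~\ref{app:three} shows that our small-density
algorithm cannot have a factor below $3$.

\section{Hardness for Prescribed Density}
\label{sec:hardness}

Let $\alpha(G)$ be the independence number of a graph $G$. The
\emph{Independent Set gap} is the statement that, for every fixed
$\delta>0$, it is NP-hard to distinguish $N$-vertex graphs with
\begin{equation}
 \alpha(G)\ge(1/2-\delta)N
 \qquad\text{from those with}\qquad
 \alpha(G)\le\delta N.
\label{eq:gap}
\end{equation}
Khot and Regev~\cite{KR08} proved it under UGC. A recent
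preprint~\cite[Theorem~1.1]{OpenAI26} proves it unconditionally. Only
this section depends on it.

\begin{theorem}[Fixed-density inapproximability]
\label{thm:hardness}
Fix a rational $p\in(0,1)$ and $\varepsilon>0$. Given the Independent Set
gap, it is NP-hard to approximate exact-$k$ remote matching within
$\min\{2,1/\sigma(p)\}-\varepsilon$ on instances with $k=pn$.
\end{theorem}

We use one metric on each side of $p=2/3$. The \emph{graph metric} of $G$
has distance $1$ on edges and $2$ on nonedges; it is the usual source of
factor-$2$ hardness for remote problems~\cite{HIKT99}. The \emph{twin
metric} replaces each vertex by two points at distance $\delta\in(0,1]$.
Points from different vertices keep their distance in the graph metric.

\begin{lemma}[Graph and twin metrics]
\label{lem:metrics}
Let $G$ have $N$ vertices, and let $q\le N$ be even. In the graph metric
with $k=q$, and also in the twin metric with $k=2N-q$,
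\[
 \min\{q,\alpha(G)\}\le\OPT_k\le\frac{q+\alpha(G)}2+\delta N.
\]
\end{lemma}

\begin{proof}
Choose $q$ vertices that include an independent set $I$ of size
$\min\{q,\alpha(G)\}$. In the graph metric, select these vertices. In the
twin metric, omit one twin of each and select all other points. In both
cases the $|I|$ terminals arising from $I$ are at distance $2$ from one
another and at distance at least $1$ from all other terminals. Each
matching edge therefore costs at least the number of its ends among
them. This proves the lower bound.

Now let $E$ be an even set of at most $q$ vertices. A maximal matching of
$G[E]$ leaves an independent set uncovered. Pairing that set arbitrarily
gives a perfect matching on $E$ of cost at most $(q+\alpha(G))/2$, which
settles the graph metric. In the twin metric, apply this to the vertices
with exactly one selected twin, and match the fully selected pairs
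internally at total cost at most $\delta N$.
\qed
\end{proof}

\begin{trivlist}
\item[\hskip\labelsep{\itshape Proof of Theorem~\ref{thm:hardness}.}]
Taking a constant number of disjoint copies of $G$ preserves
\eqref{eq:gap}, so we may assume that $q:=\sigma(p)N$ is an even integer.
Use the graph metric if $p\le2/3$ and the twin metric otherwise. In both
cases the value of $k$ in Lemma~\ref{lem:metrics} equals $pn$. The two
sides of \eqref{eq:gap} give, respectively,
\[
 \OPT_k\ge(\min\{\sigma(p),1/2\}-\delta)N
 \qquad\text{and}\qquad
 \OPT_k\le(\sigma(p)+3\delta)N/2.
\]
The ratio of these bounds tends to $\min\{2,1/\sigma(p)\}$ as
$\delta\to0$. Since $\mu$ is computable in polynomial time, any smaller
factor would decide \eqref{eq:gap} for a suitable $\delta$.
\qed
\end{trivlist}

\section{Algorithmic Tools and Preliminaries}
\label{sec:tools}

Fix a farthest-first order $c_1,\ldots,c_n$ of $V$~\cite{Gonzalez85}.
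Thus $c_1$ is arbitrary, and $c_i$ is a point farthest from
$C_{i-1}:=\{c_1,\ldots,c_{i-1}\}$. Put $r_i:=d(c_i,C_{i-1})$ for
$2\le i\le n$ and $r_i:=0$ for $i>n$. The sequence $(r_i)$ is
nonincreasing, $d(c_i,c_j)\ge r_j$ for $i<j$, and every point is within
distance $r_{j+1}$ of $C_j$. For $1\le i\le j$, write
\[
 R(i,j):=r_{i+1}+\cdots+r_j.
\]

We identify a cut of $V$ with its side $S$ that avoids $c_1$. For an even
set $T$, the cut is \emph{$T$-odd} if $|S\cap T|$ is odd, and
\emph{$T$-even} otherwise. It \emph{splits} a set $C$ if $C$ meets both
of its sides. A \emph{packing} gives the cuts weights $y_S\ge0$ such that
the cuts separating any two points $u,v$ have total weight at most
$d(u,v)$. Let $\score_y(T)$ be the total weight of the $T$-odd cuts.

A packing is \emph{laminar} if any two sets in its support are disjoint
or nested. Its inclusion tree, completed by edges of weight zero, is then
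a tree $\mathcal T_y$ with leaf set $V$ and maximum degree at most three.
The positive edges of $\mathcal T_y$ correspond to the cuts in the
support and carry their weights. In particular, the $u$--$v$ path in
$\mathcal T_y$ has weight at most $d(u,v)$.

\begin{lemma}[Odd-cut duality~\cite{EJ73,Schrijver03}]
\label{lem:duality}
Let $T$ be even. Every packing satisfies $\score_y(T)\le\mu(T)$, and some
laminar packing of $T$-odd cuts has total weight $\mu(T)$.
\end{lemma}

For an even set $A$ and any $C\subseteq V$, let $W(A,C)$ be the largest
total weight of a packing in which every cut of the support is $A$-odd or
splits $C$. This quantity is nondecreasing in $C$. If $C$ is even, then
every $C$-odd cut splits $C$, so $\mu(C)\le W(A,C)$.

\begin{lemma}[Packing and rounding~\cite{AAAT26}]
\label{lem:rounding}
Let $A\subseteq V$ be even and let $C\subseteq V$.
\begin{itemize}
\item[(a)] A laminar packing attaining $W(A,C)$ can be computed in
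polynomial time.
\item[(b)] Given a laminar packing $y$ and an even $q\le|C|$, a $q$-set
$D^*\subseteq C$ maximizing $\score_y(A\triangle D^*)$ can be computed in
polynomial time. Every random even set $D\subseteq C$ with
$\mathbb E|D|=q$ satisfies
$\score_y(A\triangle D^*)\ge\mathbb E[\score_y(A\triangle D)]$.
\end{itemize}
\end{lemma}

Part~(a) combines the allowed-cut and laminar-optimum lemmas
of~\cite{AAAT26}. There $C$ is a farthest-first set, but the proofs do not
use this. Part~(b) combines their tree dynamic program with their
mean-cardinality rounding. We also need the distribution behind their
density profile, restricted to a subtree.

\begin{lemma}[Two-thirds sampling]
\label{lem:sampling}
Let $y$ be a laminar packing and let $|C|\ge2$. There is a random even set
$Z\subseteq C$ such that each point of $C$ lies in $Z$ with probability
$2/3$, and each cut of the support that splits $C$ is $Z$-odd with
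probability $2/3$.
\end{lemma}

\begin{proof}
In the subtree of $\mathcal T_y$ spanned by $C$, select the edge at one
leaf with probability $2/3$, and proceed away from that leaf. At a node of
degree two, copy the previous choice. At a node of degree three, select
one outgoing edge uniformly if the incoming edge is selected, and both
otherwise. Each edge is selected with probability
$\frac23\cdot\frac12+\frac13=\frac23$. Let $Z$ consist of the leaves whose
edges are selected. Every inner node meets an even number of selected
edges, so $Z$ is even and the selected edges are exactly the $Z$-odd
ones.
\qed
\end{proof}

A vector $z\in\mathbb Q^P$ is a \emph{radius vector} on $P\subseteq V$ if
$z_u+z_v\le d(u,v)$ for all distinct $u,v\in P$. These are the control
zones of matching duality~\cite{JP95}, except that we allow negative
entries. Write $z(X):=\sum_{v\in X}z_v$. Clearly $\mu(X)\ge z(X)$ for
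every even $X\subseteq P$.

\begin{lemma}[Farthest-first radii]
\label{lem:radii}
Let $2\le\ell\le m\le n$ and $\lambda:=r_\ell/2$. Put $z_{c_i}:=\lambda$
for $i\le\ell$ and $z_{c_i}:=r_i-\lambda$ for $\ell<i\le m$. Then $z$ is a
radius vector on $C_m$, its entries lie in $[-\lambda,\lambda]$, and
\[
 z(C_m)=R(\ell,m)+(2\ell-m)\lambda.
\]
In particular, $\mu(C_{2\ell})\ge R(\ell,2\ell)$ whenever $2\ell\le n$.
\end{lemma}

\begin{proof}
The range of the entries follows from $0\le r_i\le2\lambda$ for $i>\ell$.
For $i<j\le m$ we have
$z_{c_i}+z_{c_j}\le\lambda+z_{c_j}\le r_j\le d(c_i,c_j)$. Summing the
entries gives the formula.
\qed
\end{proof}

The remaining three lemmas are proved in Section~\ref{sec:proofs}. The
first is our upper bound on the optimum. Projecting to the nearest
centers, as in~\cite{MN23,AAAT26}, gives the same inequality with
$qr_{j+1}$ in place of $R(j,j+q)$.

\begin{lemma}[Prefix bound]
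\label{lem:prefix}
Let $A,D\subseteq V$ be even, let $q:=|D|$, and let $1\le j\le n$. Then
\[
 \mu(A\triangle D)\le W(A,C_j)+R(j,j+q).
\]
\end{lemma}

The second lemma interpolates between a small set certified by a packing
and a large set certified by radii. The idea of combining one solution
that is too small with one that is too large comes from bi-point rounding
for $k$-median~\cite{JV01}. As in~\cite{LS16}, a knapsack program chooses
between them locally.

\begin{lemma}[Splicing]
\label{lem:splicing}
Let $y$ be a laminar packing, and let $Z\subseteq P\subseteq V$ with $Z$
even. Put $a:=|Z|$, $m:=|P|$, and $Y:=\score_y(Z)$. Let $z$ be a radius
vector on $P$ with entries in $[-\lambda,\lambda]$. If $m\ge25$ and $k$ is
even with $2a\le k\le2m/3$, then one can compute in polynomial time a
$k$-set $T\subseteq P$ with
\[
 \mu(T)\ge\theta(Y-\lambda a)+(1-\theta)z(P)
   -O\!\left(\frac{Y+\lambda m}{\sqrt m}\right),
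 \qquad \theta:=\frac{m-k}{m-a}.
\]
The hidden constant is absolute.
\end{lemma}

The third lemma concerns solutions described by their omitted points.

\begin{lemma}[Three-block inequality]
\label{lem:blocks}
Let $n$ and $s$ be even, let $D_1,D_2,D_3\subseteq V$ be disjoint
$s$-sets, and let $z$ be a radius vector on their union $P$. Let $b$ be
the least cost of a matching in $V$ with $(n-s)/2$ edges. Then
\[
 \sum_{i=1}^3\mu(V\setminus D_i)\ge z(P)+b.
\]
\end{lemma}

\section{Approximation Algorithms for Prescribed Cardinality}
\label{sec:algorithms}

We begin with small densities. The following algorithm compares a
farthest-first prefix, a rounded cut packing, and two spliced sets.

\par\medskip
\refstepcounter{algorithm}\label{alg:sparse}
\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Algorithm~\thealgorithm: Splicing algorithm}\par\smallskip
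Input: an even $k$ with $18\le k\le n/3$.
\begin{itemize}
\item Record $C_k$.
\item Compute a laminar packing attaining $W(\varnothing,C_{3k/2})$, and
record a $k$-subset of $C_{3k/2}$ of maximum score.
\item Compute a laminar packing $y$ attaining $W(\varnothing,C_{k/2})$.
Put $a:=2\lceil k/6\rceil$, and find an $a$-set $Z\subseteq C_{3a/2}$
maximizing $\score_y(Z)$.
\item For $(\ell,m)=(\lfloor7k/8\rfloor,3k/2)$ and for
$(\ell,m)=(3k/2,\lceil7k/3\rceil)$, apply Lemma~\ref{lem:splicing} to $y$,
$Z$, $P=C_m$, and the radii of Lemma~\ref{lem:radii}. Record both
outputs.
\item Return a recorded set of largest value $\mu$.
\end{itemize}
\end{minipage}}
\par\medskip
Since $k\ge18$, both calls satisfy the hypotheses of
Lemma~\ref{lem:splicing}. Every step takes deterministic polynomial time.

\begin{theorem}[Splicing guarantee]
\label{thm:sparse}
Algorithm~\ref{alg:sparse} has factor $69/22+O(k^{-1/2})$.
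\end{theorem}

\begin{proof}
Let $B$ be the value of the output. Put $W:=W(\varnothing,C_{k/2})$,
$W':=W(\varnothing,C_{3k/2})$, and $Y:=\score_y(Z)$.
Lemma~\ref{lem:radii} applies to the first recorded set.
Lemmas~\ref{lem:duality}--\ref{lem:sampling} apply to the second recorded
set and to $Z$, because a cut splitting $C_{k/2}$ also splits $C_{3a/2}$.
We obtain
\begin{equation}
 R(k/2,k)\le B,
 \qquad
 \tfrac23W\le Y\le W\le W'\le\tfrac32B.
\label{eq:basic}
\end{equation}

In both calls to Lemma~\ref{lem:splicing} we have $\ell\ge3k/4$. Hence at
least $k/4$ terms of $R(k/2,k)$ are at least $r_\ell=2\lambda$, and
$\lambda=O(B/k)$. It follows that $Y+\lambda m$ and $R(\ell,m)$ are
$O(B)$. Each call therefore gives
\begin{equation}
 B\ge\theta Y+(1-\theta)R(\ell,m)
   +\lambda\bigl[(1-\theta)(2\ell-m)-\theta a\bigr]-O(B/\sqrt k).
\label{eq:spliced}
\end{equation}
Here $a=k/3+O(1)$. The first call has $\theta=3/7+O(1/k)$ and
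$2\ell-m=k/4+O(1)$. The second has $\theta=2/3+O(1/k)$ and
$2\ell-m=2k/3+O(1)$. In either case the bracket in \eqref{eq:spliced} is
$O(1)$.

Since $(r_i)$ is nonincreasing,
\begin{align*}
 R(\lfloor7k/8\rfloor,3k/2)&\ge\tfrac54R(k,3k/2),\\
 R(3k/2,\lceil7k/3\rceil)&\ge\tfrac56R(3k/2,5k/2).
\end{align*}
Substitute these bounds and $Y\ge2W/3$ into \eqref{eq:spliced}. For some
$B'\ge B$ with $B'=(1+O(k^{-1/2}))B$, we get
\begin{equation}
 B'\ge\tfrac27W+\tfrac57R(k,3k/2),
 \qquad
 B'\ge\tfrac49W+\tfrac5{18}R(3k/2,5k/2).
\label{eq:two-splices}
\end{equation}

Now apply Lemma~\ref{lem:prefix} with $A=\varnothing$ and $D$ an optimal
$k$-set, first for $j=k/2$ and then for $j=3k/2$. By \eqref{eq:basic} and
\eqref{eq:two-splices},
\begin{align*}
 \OPT_k&\le W+R(k/2,k)+R(k,3k/2)\le\tfrac{12}5B'+\tfrac35W,\\
 \OPT_k&\le W'+R(3k/2,5k/2)\le\tfrac{51}{10}B'-\tfrac85W.
\end{align*}
Averaging with weights $8/11$ and $3/11$ eliminates $W$ and leaves
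$\OPT_k\le\frac{69}{22}B'$.
\qed
\end{proof}

\begin{corollary}[Sparse factor $22/7$]
\label{cor:sparse}
For even $k\le n/3$ and every fixed $\varepsilon>0$, factor
$69/22+\varepsilon$ is achievable in deterministic polynomial time. In
particular, so is factor $22/7$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:sparse}, Algorithm~\ref{alg:sparse} suffices once $k$
exceeds a constant $k_0=O(1+\varepsilon^{-2})$. For $k\le k_0$, enumerate
all $k$-sets. Finally, $22/7=69/22+1/154$.
\qed
\end{proof}

The enumeration makes the exponent of the running time large. Our
algorithm for large densities needs no such step.

\par\medskip
\refstepcounter{algorithm}\label{alg:dense}
\noindent\fbox{%
\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Algorithm~\thealgorithm: Three-block algorithm}\par\smallskip
Input: even $n$ and $k$ such that $s:=n-k$ satisfies $2\le s\le n/3$.
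\begin{itemize}
\item Compute a cheapest matching with $k/2$ edges. Let $D_0$ be the set
of the $s$ points it leaves uncovered.
\item Choose any set $X$ of size $2s$ containing $C_s\cup D_0$.
\item For $C=C_{2s}$ and for $C=X$, compute a laminar packing $y$
attaining $W(V,C)$ and an $s$-set $D\subseteq C$ maximizing
$\score_y(V\setminus D)$. Record $V\setminus D$.
\item Partition $C_{3s}$ into $s$-sets $D_1,D_2,D_3$, and record each
$V\setminus D_i$.
\item Return a recorded set of largest value $\mu$.
\end{itemize}
\end{minipage}}
\par\medskip
The first step is a weighted matching problem~\cite{Schrijver03}, and
Lemma~\ref{lem:rounding} implements the third. Thus this algorithm also
takes deterministic polynomial time.

\begin{theorem}[Three-block guarantee]
\label{thm:dense}
Algorithm~\ref{alg:dense} has factor $26/7$.
\end{theorem}

\begin{proof}
Let $B$ be the value of the output, and let $b$ be the cost of the
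matching in the first step. Its vertex set $T_0:=V\setminus D_0$ has
$\mu(T_0)=b$.

For either choice of $C$, a cut of the support that does not split $C$ is
$V$-odd. It is therefore $(V\setminus D)$-odd for every even
$D\subseteq C$. To handle the cuts that split $C$, let $Z\subseteq C$ be
the random set of Lemma~\ref{lem:sampling}.

For $C=C_{2s}$, take $D=Z$ with probability $3/4$ and $D=\varnothing$
otherwise. Then $\mathbb E|D|=s$. Each splitting cut of the support is
$D$-odd with probability $1/2$, and hence $(V\setminus D)$-odd with
probability $1/2$. Lemmas~\ref{lem:duality} and~\ref{lem:rounding} give
$W(V,C_{2s})\le2B$, as in~\cite{AAAT26}. With Lemma~\ref{lem:radii},
\begin{equation}
 R(s,2s)\le\mu(C_{2s})\le W(V,C_{2s})\le2B.
\label{eq:half}
\end{equation}

For $C=X$, take $D=D_0\triangle Z$. This is an even subset of $X$ with
$\mathbb E|D|=s/3+2s/3=s$, and $V\setminus D=T_0\triangle Z$. A splitting
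cut of the support is $(V\setminus D)$-odd with probability $2/3$ if it is
$T_0$-even, and with probability $1/3$ if it is $T_0$-odd. The $T_0$-odd
cuts have total weight at most $b$. Hence $B\ge\frac23W(V,X)-\frac13b$,
and so
\begin{equation}
 W(V,C_s)\le W(V,X)\le\tfrac32B+\tfrac12b.
\label{eq:recentered}
\end{equation}

Next apply Lemma~\ref{lem:blocks} to the radii of Lemma~\ref{lem:radii}
with $(\ell,m)=(3s/2,3s)$. This gives $R(3s/2,3s)\le3B-b$. Since $(r_i)$
is nonincreasing,
\begin{equation}
 R(2s,3s)\le\tfrac23R(3s/2,3s)\le2B-\tfrac23b.
\label{eq:tail}
\end{equation}

Finally, apply Lemma~\ref{lem:prefix} with $A=V$ and $D$ the complement of
an optimal $k$-set, for $j=s$ and for $j=2s$. By
\eqref{eq:half}--\eqref{eq:tail},
\begin{align*}
 \OPT_k&\le W(V,C_s)+R(s,2s)\le\tfrac72B+\tfrac12b,\\
 \OPT_k&\le W(V,C_{2s})+R(2s,3s)\le4B-\tfrac23b.
\end{align*}
Averaging with weights $4/7$ and $3/7$ gives $\OPT_k\le\frac{26}7B$.
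\qed
\end{proof}

\begin{corollary}[Dense factor $26/7$]
\label{cor:dense}
For even $k$ with $2n/3\le k\le n$, factor $26/7$ is achievable in
deterministic polynomial time.
\end{corollary}

\begin{proof}
For even $n$, use Theorem~\ref{thm:dense} unless $k=n$, which is trivial.
For odd $n$, solve the instance on $V\setminus\{u\}$ for every $u\in V$
and keep the best answer. Each of these instances has density at least
$2/3$, and one of them contains an optimal set.
\qed
\end{proof}

\begin{theorem}[Overall guarantee]
\label{thm:overall}
For every even $k$ with $0<k<n$, exact-$k$ remote matching can be
approximated within the factor $\rho^*(k/n)\le26/7$ of \eqref{eq:rho} in
deterministic polynomial time.
\end{theorem}

\begin{proof}
Use Corollary~\ref{cor:sparse} for $p\le7/22$ and
Corollary~\ref{cor:dense} for $p\ge45/52$. In between, use the all-cut
algorithm of~\cite{AAAT26}, which has factor $1/\sigma(p)$ for every
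$0<p<1$.
\qed
\end{proof}

\section{Proofs of the Structural Results}
\label{sec:proofs}

\begin{trivlist}
\item[\hskip\labelsep{\itshape Proof of Lemma~\ref{lem:prefix}.}]
By Lemma~\ref{lem:duality}, there is a laminar packing $y$ of
$(A\triangle D)$-odd cuts with total weight $\mu(A\triangle D)$. Its cuts
that are $A$-odd or split $C_j$ have total weight at most $W(A,C_j)$. Let
$\mathcal L$ be the rest of the support. A set $S\in\mathcal L$ avoids
$c_1$ and does not split $C_j$, so it is disjoint from $C_j$. It is also
$D$-odd, so it meets $D$.

For $S\in\mathcal L$, let $h(S)$ be the largest weight of a chain in
$\mathcal L$ whose largest member is $S$. For $t\ge0$, put
\[
 \mathcal L_t:=\{S\in\mathcal L:h(S)-y_S\le t<h(S)\}.
\]
If $S\subsetneq S'$, then $h(S')-y_{S'}\ge h(S)$. Hence the members of
$\mathcal L_t$ are pairwise disjoint. As each meets $D$, we have
$|\mathcal L_t|\le q$.

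Let $i\ge j$ be the least index with $r_{i+1}\le t$. Given
$S\in\mathcal L_t$, choose a point $v$ in the smallest member of a chain
attaining $h(S)$. Every cut of that chain separates $v$ from all of
$V\setminus S$, so $d(v,V\setminus S)\ge h(S)>t$. On the other hand,
$d(v,C_i)\le t$. Thus $S$ contains a point of $C_i\setminus C_j$, and
$|\mathcal L_t|\le i-j$. The two bounds together give
\[
 |\mathcal L_t|\le\min\{q,i-j\}
 =\bigl|\{g:j<g\le j+q,\ r_g>t\}\bigr|.
\]
Integrating over $t\ge0$ yields $\sum_{S\in\mathcal L}y_S\le R(j,j+q)$.
\qed
\end{trivlist}

\begin{trivlist}
\item[\hskip\labelsep{\itshape Proof of Lemma~\ref{lem:splicing}.}]
Put $t:=\lceil\sqrt m\rceil$ and $\eta:=(Y+\lambda m)/t$. We cut the tree
into small pieces, decide which pieces receive new terminals, and then
bound the cost of a matching on the resulting set.

In $\mathcal T_y$, set the weight of every $Z$-even edge to zero, so that
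the total weight is $Y$. Subdivide every edge into $t$ equal parts. Define
the \emph{mass} of an edge as its weight divided by $Y$ (zero if $Y=0$),
plus $1/m$ if it is incident with a leaf in $P$. Every edge has mass at
most $2/t$, and the total mass is at most $2$.

Root the tree at a leaf, so that each edge has at most two child edges.
While possible, take a lowest remaining edge which, together with the
remaining edges below it, has mass at least $2/t$, and remove these edges
as one \emph{piece}. Any edges left at the end form one more piece. This
partitions the edges into $N\le t+1$ subtrees, each of mass at most $6/t$.
Assign each point to the piece containing its leaf edge. A piece $K$ then
has weight $w_K\le6Y/t$, and its set $P_K$ of points of $P$ has size at
most $6m/t$.

Put $Z_K:=Z\cap P_K$. Obtain an even set $Q_K$ from $P_K\setminus Z_K$ by
deleting at most one point, and let $Q$ be the union of the sets $Q_K$.
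Since $m\ge25$, we have $N\le m/3$, and so $|Q|\ge m-a-N\ge k-a$. Define
\[
 \gamma_K:=w_K-\lambda|Z_K|,\qquad \omega_K:=z(Z_K\cup Q_K),
\]
and consider the linear program
\begin{equation}
\begin{aligned}
 \max\ &\sum_K\bigl((1-x_K)\gamma_K+x_K\omega_K\bigr)\\
 \text{s.t. }&\sum_Kx_K|Q_K|=k-a,\qquad 0\le x_K\le1.
\end{aligned}
\label{eq:knapsack}
\end{equation}
The constant vector $x_K=(k-a)/|Q|$ is feasible. Its entries differ from
$1-\theta=(k-a)/(m-a)$ by at most $N/(m-a)=O(1/t)$. Moreover,
$\sum_K\gamma_K=Y-\lambda a$ and $\sum_K\omega_K\ge z(P)-\lambda N$, and
both sums have absolute value at most $Y+\lambda m$. As
$\lambda N=O(\eta)$, the optimum of \eqref{eq:knapsack} is at least
$\theta(Y-\lambda a)+(1-\theta)z(P)-O(\eta)$.

Compute an optimal extreme point $x$. It has at most one fractional
coordinate. Since $k-a$ and all $|Q_K|$ are even, every $x_K|Q_K|$ is an
even integer. Let $T$ consist of $Z$ and any $x_K|Q_K|$ points from each
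$Q_K$. Then $|T|=k$. Call $K$ \emph{closed} if $x_K=0$ and \emph{open}
otherwise. Let $T_{\rm c}$ and $T_{\rm o}$ be the parts of $T$ in closed
and open pieces. For the fractional piece, if there is one, the term in
\eqref{eq:knapsack} exceeds $z(T\cap P_K)$ by at most
$w_K+2\lambda|P_K|=O(\eta)$. Consequently,
\begin{equation}
 \sum_{K\text{ closed}}w_K-\lambda|T_{\rm c}|+z(T_{\rm o})
 \ge\theta(Y-\lambda a)+(1-\theta)z(P)-O(\eta).
\label{eq:piece-value}
\end{equation}

Let $M$ be a cheapest perfect matching on $T$, and let $e$ be a positive
edge of a closed piece. Each open piece lies on one side of $e$ and
contains an even number of points of $T\setminus Z$. Since $e$ is $Z$-odd,
it is also $T$-odd, and some edge of $M$ crosses its cut.

Mark all edges of $M$ that meet $T_{\rm c}$. Then, while the cut of some
such $e$ is crossed by no marked edge, mark an edge of $M$ that crosses
it. Each edge marked in this second stage has both ends in $T_{\rm o}$.
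It therefore crosses the cut of every closed edge that partitions the open
pieces in the same way as $e$. These partitions come from a tree, so they
form a laminar family on at most $N$ elements and number at most $2N$.
Hence the second stage marks at most $2N$ edges.

Distances dominate path weights in the tree, so the marked edges cost at
least $\sum_{K\text{ closed}}w_K$. They cover at most $|T_{\rm c}|+4N$
points of $T_{\rm o}$. The unmarked edges match the other points of
$T_{\rm o}$, and so they cost at least
$z(T_{\rm o})-\lambda(|T_{\rm c}|+4N)$. Thus $\mu(T)$ is at least the left
side of \eqref{eq:piece-value} minus $4\lambda N=O(\eta)$.
\qed
\end{trivlist}

\begin{trivlist}
\item[\hskip\labelsep{\itshape Proof of Lemma~\ref{lem:blocks}.}]
We first make $z$ nonnegative. Suppose that $z_u<0$. By the triangle
inequality, at most one $v\in P\setminus\{u\}$ has $z_v>d(u,v)$. Raise
$z_u$ to zero and, if such a $v$ exists, lower $z_v$ to $d(u,v)$. The
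result is a radius vector, and its sum is no smaller because
$z_v-d(u,v)\le-z_u$. Repeating this step, we may assume that $z\ge0$.

For $v\in P$, define the \emph{depth} of a point $x$ and the \emph{load}
of an edge $xx'$ by
\begin{align*}
 h_v(x)&:=\max\{0,z_v-d(v,x)\},\\
 L_v(xx')&:=\min\bigl\{d(x,x'),\max\{h_v(x),h_v(x')\}\bigr\}.
\end{align*}
A point has positive depth for at most one $v$, and $h_v$ vanishes on
$P\setminus\{v\}$. If $h_u(x)>0$ and $h_v(x')>0$ with $u\ne v$, then
\[
 h_u(x)+h_v(x')\le d(u,v)-d(u,x)-d(v,x')\le d(x,x').
\]
It follows that
\begin{equation}
 \sum_{v\in P}L_v(xx')\le d(x,x').
\label{eq:load}
\end{equation}
Also, $|h_v(x)-h_v(x')|\le L_v(xx')$. We extend $d$ and $L_v$ additively
to edge sets.

Let $M_i$ be a cheapest perfect matching on $V\setminus D_i$, and fix
$i\ne j$. The vertices of degree one in $M_i\triangle M_j$ are those of
$D_i\cup D_j$. Thus each $v\in D_i$ starts an alternating path
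$v=x_0,x_1,\ldots$ whose first edge lies in $M_j$ and whose other end lies
in $P\setminus\{v\}$. Along this path $h_v$ falls from $z_v$ to zero.
Therefore
\begin{equation}
 z(D_i)\le\sum_{v\in D_i}\bigl(L_v(M_i)+L_v(M_j)\bigr).
\label{eq:escape}
\end{equation}

We next use the same paths to construct a cheap matching. Starting at
$x_0$, advance from $x_g$ to $x_{g+2}$ as long as the path has a next edge
and $d(x_g,x_{g+1})<h_v(x_g)$. Such a step is possible, because
$h_v(x_{g+1})>0$ shows that $x_{g+1}$ is not the end of the path. Let
$x^*$ be the stopping point, let $\pi_v$ be the segment from $v$ to $x^*$,
and put $a_v:=d(\pi_v\cap M_j)$.

Each edge of $\pi_v\cap M_j$ has $L_v$-load equal to its length. Either
the path ends at $x^*$, in which case $h_v(x^*)=0$, or its next edge lies
in $M_j$ and has load at least $h_v(x^*)$. Hence
$a_v+h_v(x^*)\le L_v(M_j)$. Replacing $M_i$ by $M_i\triangle\pi_v$ gives a
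matching of the same size and lowers the cost by
\[
 d(\pi_v)-2a_v\ge z_v-h_v(x^*)-2a_v\ge z_v-2L_v(M_j).
\]

Two segments $\pi_u$ and $\pi_v$ with $u,v\in D_i$ can share a vertex only
if they start at opposite ends of one path, and then they cover that path.
In this case we switch along the whole path instead. This adds one edge to
the matching and lowers the cost by at least
\[
 d(u,v)-2a_u-2a_v\ge z_u-2L_u(M_j)+z_v-2L_v(M_j).
\]
All switches are now vertex-disjoint. Performing them together gives a
matching with at least $(n-s)/2$ edges, and its cost is at least $b$.
Therefore
\begin{equation}
 z(D_i)\le d(M_i)-b+2\sum_{v\in D_i}L_v(M_j).
\label{eq:switch}
\end{equation}

Finally, put
\[
 \Sigma:=\sum_id(M_i),\quad
 \Omega:=\sum_i\sum_{v\in D_i}L_v(M_i),\quad
 \Phi:=\sum_{i\ne j}\sum_{v\in D_i}L_v(M_j).
\]
By \eqref{eq:load}, $\Omega+\Phi\le\Sigma$. Summing \eqref{eq:escape} and
\eqref{eq:switch} over the six ordered pairs $(i,j)$ gives, respectively,
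\[
 2z(P)\le2\Omega+\Phi
 \qquad\text{and}\qquad
 z(P)\le\Sigma-3b+\Phi.
\]
Adding these inequalities yields $3z(P)\le3\Sigma-3b$.
\qed
\end{trivlist}

\subsubsection*{Generative AI Use Declaration.}
The results and the text of this paper were produced by an AI model.

\appendix
\section{A Factor-$3$ Family for Farthest-First Prefixes}
\label{app:three}

Algorithm~\ref{alg:sparse} selects its terminals from $C_{3k}$. We show
that, when the first point and the ties are chosen adversarially, a prefix
of any prescribed length $L\ge k$ can lose a factor approaching $3$.

Let $k=2h$. Take a point $c$, points $u_1,\ldots,u_L$, and points
$e_i,o_i,o_i'$ for $1\le i\le h$. Join all pairs in
$\{c,u_1,\ldots,u_L\}$ by unit edges. Add the unit edges $e_iu_j$,
$e_io_i$, and $co_i'$ for all $i,j$, and the edges $co_i$ of length $2$.
Let $d$ be the shortest-path metric.

Every point is within distance $2$ of $c$, and the points
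$c,e_1,\ldots,e_h$ are pairwise at distance $2$. Once these are chosen,
every other point is at distance $1$ from them. Hence
$c,e_1,\ldots,e_h,u_1,\ldots,u_L$ is the beginning of a farthest-first
order. A $k$-subset of this list contains at least $h-1$ of the points
$u_j$, so it has a perfect matching of cost at most $h+1$.

On the other hand, $d(o_i,o_j)=4$ and $d(o_i',o_j')=2$ for $i\ne j$, while
$d(o_i,o_j')=3$ for all $i,j$. Giving each $o_i$ radius $2$ and each $o_i'$
radius $1$ shows that $\OPT_k\ge3h$. The ratio $3h/(h+1)$ tends to $3$.
Thus the asymptotic factor of Algorithm~\ref{alg:sparse} lies between $3$
and $69/22$.

\end{document}
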